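# Which twisted signatures of links are concordance invariants?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel and Powell determined the points of $U(1)$ at which the Levine–Tristram signature and nullity are link concordance invariants. We solve the same problem for every finite-dimensional unitary representation of every finitely generated group. The twisted signature is a concordance invariant if and only if the twisted nullity is. This happens exactly when the representation can be broken into trivial characters by repeatedly reducing at valuations and passing to composition factors. Otherwise both invariants are unbounded on every concordance class. For representations with algebraic entries the criterion is a finite $p$-adic test. In degree one we obtain the converse of the invariance theorem of Conway, Nagel and Toffoli for multivariable signatures.

## 1. Introduction

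### 1.1 Previous results

A point $\omega\in(S^1)^\mu$ is a *concordance root* if $q(\omega)=0$ for some $q\in\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ with $q(1,\dots,1)=\pm1$. Nagel and Powell [NP] proved that the Levine–Tristram signature and nullity at $z\ne1$ are concordance invariants if and only if $z$ is not a concordance root. The "only if" part is due to Cha and Livingston [CL].

Conway, Nagel and Toffoli [CNT] extended the "if" part to the multivariable signature and nullity of coloured links, defined by Cimasoni and Florens [CF] on $(S^1\setminus\{1\})^\mu$. Cimasoni, Ferretti and Popova [CFP] extended it to the whole torus.

For representations $G\to U(n)$, Levine [L2] showed that the Atiyah–Patodi–Singer $\rho$-invariants of manifolds that are homology cobordant over $G$ agree outside a *special subvariety*. This is the zero set of $\alpha\mapsto\det\alpha(A)$, for a square matrix $A$ over $\mathbb ZG$ with invertible augmentation. Representations that factor through finite $p$-groups avoid all special subvarieties [L2]; see [Fr] for applications to links. Friedl and Powell [FP] gave further sufficient conditions, and Vogel [V] computed the associated Cohn localization of $\mathbb ZG$ for finite $G$.

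To my knowledge, the exact set of representations giving concordance invariants has not been determined beyond the one-variable case, even for two-variable signatures.

### 1.2 The invariants

Throughout, $G$ is a finitely generated group. A *link over $G$* is an oriented ordered link $L\subset S^3$ with a map $\phi\colon X_L\to BG$ from its exterior that is onto on $\pi_1$.

Use meridians and $0$-framed longitudes to identify $\partial X_L$ with a fixed union of tori $\Sigma$. A *concordance over $G$* is a locally flat concordance $C$ with a map from its exterior $W_C$ to $BG$. The map must extend the given ones and be independent of the second coordinate on the lateral boundary $\Sigma\times[0,1]$.

Fix a *cap* for $L$: a compact oriented $3$-manifold $P$ over $BG$, without closed components, with $\partial P=-\partial X_L$ over $BG$. Caps exist, for instance $-X_L$. The same $P$ caps every link concordant to $L$ over $G$. Put $M_L=X_L\cup P$. For $\alpha\colon G\to U(n)$ define the *twisted signature* and *twisted nullity*
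$$\rho_L(\alpha)=\rho(M_L,\alpha),\qquad \eta_L(\alpha)=\dim H_1(X_L;\alpha).$$
The sign of $\rho$ is fixed in (3.1). The results hold for every cap, and the standard cases are as follows.

* Take $G=\mathbb Z$ and let $M_L$ be the Seifert-framed surgery. Then $\eta_L$ is the Levine–Tristram nullity, and $\rho_L$ is the Levine–Tristram signature minus the signature of the linking matrix [NP, §§4–5].
* Take $G=\mathbb Z^\mu$, with $\phi$ given by a colouring. Concordance over $G$ is then ordinary coloured concordance.
* Take $G$ free, with meridians sent to a basis, and let $M_L$ be the $0$-surgery. This gives the $\rho$-invariants of boundary links under $F$-concordance studied in [L2, Fr].

### 1.3 New results

Let $k$ be an algebraically closed field and $\alpha\colon G\to GL_n(k)$ a representation. Suppose that $O$ is a valuation ring of $k$, possibly $k$ itself, and that $\alpha(G)\subset GL_n(O)$ in some basis. Reducing modulo the maximal ideal gives a representation over the residue field, which is again algebraically closed. We call it a *reduction* of $\alpha$.

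**Definition.** A representation of degree $1$ is *dismantlable* if it has a trivial reduction. A representation of degree $n\geq2$ is *dismantlable* if it has a reducible reduction all of whose composition factors are dismantlable.

Different composition factors may be reduced at different primes. Example 6.3 shows that this freedom is needed.

**Theorem A.** *Let $L$ be any link over $G$ and let $\alpha\colon G\to U(n)$. The following are equivalent.*

1. *$\rho_{L'}(\alpha)=\rho_L(\alpha)$ for every $L'$ concordant to $L$ over $G$.*
2. *$\eta_{L'}(\alpha)=\eta_L(\alpha)$ for every $L'$ concordant to $L$ over $G$.*
3. *$\alpha$ is dismantlable.*

*If these conditions fail, both invariants are unbounded on the links smoothly concordant to $L$ over $G$.*

The case $G=\mathbb Z$, $n=1$ gives the main theorem of [NP]. In several variables we obtain the converse of [CNT, Corollary 1.3]. Write $\sigma_L(\omega)$ and $\eta_L(\omega)$ for the multivariable signature and nullity.

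**Corollary B.** *Let $\omega\in(S^1\setminus\{1\})^\mu$. Each of $\sigma(\omega)$ and $\eta(\omega)$ is a concordance invariant of $\mu$-coloured links if and only if $\omega$ is not a concordance root.*

*If $\omega$ is a concordance root, then for every $\mu$-coloured link $L$ and all integers $a,b\ge0$ there is a smoothly concordant link $L'$ with*
$$\sigma_{L'}(\omega)=\sigma_L(\omega)+a-b,\qquad \eta_{L'}(\omega)=\eta_L(\omega)+a+b.$$
*When $L$ is an unlink, these are exactly the pairs that occur in its concordance class.*

A direct sum is dismantlable if and only if its summands are (§2). The next theorem therefore decides the question for all representations with algebraic entries.

**Theorem C.** *Let $g_1,\dots,g_m$ generate $G$, and let $\alpha\colon G\to GL_n(\mathbb C)$ be irreducible with algebraic entries. Then $\alpha$ is dismantlable if and only if, for some prime $p$ and some embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$, every nonempty word of length at most $2n$ in the matrices $\alpha(g_i)-1$ has all its eigenvalues of $p$-adic absolute value less than $1$.*

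This is a finite test. It asks whether the non-leading coefficients of finitely many characteristic polynomials have positive valuation at a common prime of a number field.

Combining non-invariant signatures cannot produce a new invariant.

**Theorem D.** *Let $\alpha_1,\dots,\alpha_s$ be irreducible unitary representations of $G$ that are not dismantlable, with $\alpha_i\not\cong\alpha_j,\overline{\alpha}_j$ for $i\neq j$. Let $L$ be any link over $G$. As $L'$ ranges over the links smoothly concordant to $L$ over $G$, the vectors $(\rho_{L'}(\alpha_i)-\rho_L(\alpha_i))_i$ include a finite-index subgroup of $\mathbb Z^s$. In particular, no nonconstant polynomial in the $\rho(\alpha_i)$ is a concordance invariant.*

The main algebraic result is Theorem 2.1: the representations outside all special subvarieties are exactly the dismantlable ones. It also answers, for finite-dimensional representations, the injectivity question posed in [FP] (Corollary 2.6). The main geometric result is Proposition 4.1, which realises each special subvariety by a concordance starting at any given link. The invariance argument in §3 is known and is included for completeness.

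## 2. Local representations

Let $R$ be a subring of $\mathbb Q$. Let $\varepsilon\colon RG\to R$ be the augmentation and $I$ its kernel. In this section all fields are algebraically closed $R$-algebras, and all valuation rings contain the image of $R$. With this restriction we speak of *$R$-dismantlable* representations. There is no restriction when $R=\mathbb Z$, the case used in the topology.

Apply $\alpha\colon G\to GL_n(k)$ entrywise to matrices over $RG$. Call $\alpha$ *$R$-local*, or just *local*, if $\alpha(A)$ is invertible for every square matrix $A$ such that $\varepsilon(A)$ is invertible over $R$. It suffices to test matrices with $\varepsilon(A)=1$. Locality is unaffected by extending $k$.

**Theorem 2.1.** *A representation is $R$-local if and only if it is $R$-dismantlable.*

We begin with two observations.

**(a)** The determinant $\det\alpha(A)$ is the product of the corresponding determinants for the composition factors. So $\alpha$ is local if and only if all its composition factors are.

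**(b)** If $\beta$ is a reduction of $\alpha$ at $O$, then $\det\beta(A)$ is the residue of $\det\alpha(A)$. So $\beta$ is local if and only if $\det\alpha(A)\in O^\times$ whenever $\varepsilon(A)=1$. In that case $\alpha$ is local too.

Trivial representations are local. By induction on the degree, dismantlable representations are local.

For the converse we must construct valuations. We use Shirshov's height theorem, applied to generic matrices over $\mathbb Z$ and the Amitsur–Levitzki identity of degree $2n$; see [BR].

**Height theorem.** *Given $m$ and $n$, there is an $h$ with the following property. Every word of length $N$ in $m$ matrices of size $n$ over a commutative ring is a $\mathbb Z$-linear combination of products $w_1^{e_1}\cdots w_s^{e_s}$, where $s\le h$, the $w_j$ are nonempty words of length at most $2n$, and $\sum e_j|w_j|=N$.*

Write $\chi_a(t)=\det(t-a)$. The next lemma is standard.

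**Lemma 2.2.** *Let $O$ be a valuation ring of $k$. If $\chi_{\alpha(g)}\in O[t]$ for all $g\in G$, then $\alpha(G)\subset GL_n(O)$ in some basis.*

*Proof.* Apply the height theorem to the images of a finite symmetric generating set. By Cayley–Hamilton, the $O$-span of $\alpha(G)$ is spanned by the finitely many such products with all $e_j<n$. The $O$-span of the $G$-translates of $O^n$ is therefore finitely generated and torsion-free. Since $O$ is a valuation ring, it is free, necessarily of rank $n$. It is $G$-stable, so any basis of it will do. ∎

Call an $R$-submodule $J\subset M_n(k)$ a *radical algebra* if it is closed under multiplication and, for every $a\in J$, the matrix $1+a$ has an inverse in $1+J$. Let $T(J)\subset k$ be the unital $R$-algebra generated by the coefficients of all $\chi_a$ with $a\in J$.

**Lemma 2.3.** *If $\alpha$ is local, then $\alpha(I)$ lies in a radical algebra $J$. Moreover $\chi_{\alpha(g)}\in T(J)[t]$ for all $g\in G$, and $\det\alpha(A)\in T(J)^\times$ whenever $\varepsilon(A)=1$.*

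*Proof.* We use Cohn's rational closure construction [Co, Ch. 7], and suppress $\alpha$ from the notation. Let $J$ consist of all $uA^{-1}v\in M_n(k)$, where $\varepsilon(A)=1$, $u$ is a row over $RG$, and $v$ is a column over $I$.

The set $J$ contains $\alpha(I)$, and block sums show that it is an $R$-module. We also have
$$(uA^{-1}v)(u'A'^{-1}v')=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix},$$
$$(1+uA^{-1}v)^{-1}=1-u(A+vu)^{-1}v.$$
The matrices inverted on the right have augmentation $1$. Hence $J$ is a radical algebra.

Since $\alpha(g)-1\in J$, we have $\chi_{\alpha(g)}\in T(J)[t]$. For $a\in J$, both $\det(1+a)$ and its inverse lie in $T(J)$.

If $\varepsilon(A)=1$, then $\alpha(A)=1+(a_{ij})$ with blocks $a_{ij}\in J$. The Schur complement of $1+a_{11}$ is
$$1+\big(a_{ij}-a_{i1}(1+a_{11})^{-1}a_{1j}\big)_{i,j\ge2},$$
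which has the same form. By induction, $\det\alpha(A)$ is a product of units $\det(1+a)$ with $a\in J$. ∎

The next lemma uses a device of Razmyslov and Zubrilin (see [BR]): values of an alternating polynomial absorb characteristic coefficients.

**Lemma 2.4.** *If a radical algebra $J$ spans $M_n(k)$ over $k$, then $T(J)$ is not a field.*

*Proof.* Suppose that $T(J)$ is a field. Let $T'\subset T(J)$ be the unital $R$-algebra generated by the coefficients of the powers $\chi_a(t)^n$, for $a\in J$. The eigenvalues of each $a\in J$ are integral over $T'$. Hence $T(J)$ is integral over $T'$, and so $T'$ is a field.

Put $d=n^2$ and consider the Capelli polynomial
$$f(x;y)=\sum_{\tau\in S_d}\operatorname{sgn}(\tau)\,y_0x_{\tau(1)}y_1\cdots x_{\tau(d)}y_d .$$
Let $\mathfrak c\subset J$ be the $R$-span of its values with all arguments in $J$.

The polynomial $f$ is multilinear and alternating in $x_1,\dots,x_d$, and $d=\dim M_n(k)$. Left multiplication by $t-a$ on the matrix algebra has determinant $\chi_a(t)^n$. Therefore
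$$f\big((t-a)x_1,\dots,(t-a)x_d;y\big)=\chi_a(t)^n f(x;y).$$
Take $a$ and all arguments in $J$, and compare coefficients of $t$. This gives $T'\mathfrak c\subset\mathfrak c$.

List all the matrix units as $x_s=E_{i_sj_s}$, for $1\le s\le d$. Put $y_0=E_{1i_1}$, $y_d=E_{j_d1}$, and $y_s=E_{j_si_{s+1}}$ for $0<s<d$. Only the identity permutation contributes, so $f(x;y)=E_{11}$. Since $J$ spans $M_n(k)$, multilinearity shows that $E_{11}$ lies in the $k$-span of $\mathfrak c$. Hence some $c\in\mathfrak c$ has nonzero trace.

As $T'$ is a field, we can write
$$\chi_c(t)^n=q_0\,t^e\Big(1+\sum_{j\ge1}q_jt^j\Big),\qquad q_j\in T',\quad q_0\ne0.$$
For $j\ge1$ we have $q_jc^j=(q_jc)c^{j-1}\in J$. So $1+\sum_{j\ge1} q_jc^j$ is invertible. Cayley–Hamilton now gives $c^e=0$, which contradicts $\operatorname{tr}c\neq0$. ∎

**Proposition 2.5.** *Every local representation has a local reduction that is either reducible or trivial of degree one.*

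*Proof.* Take $J$ as in Lemma 2.3, and choose a maximal ideal $\mathfrak n$ of $T=T(J)$. By Chevalley's extension theorem there is a valuation ring $O\supset T$ of $k$ whose maximal ideal meets $T$ in $\mathfrak n$. Let $\ell$ be its residue field.

By Lemmas 2.2 and 2.3, we may assume that $\alpha(G)\subset GL_n(O)$. The reduction $\beta$ is local by Lemma 2.3 and (b).

Suppose that $\beta$ is irreducible. By Burnside's theorem, $\beta(G)$ spans $M_n(\ell)$. By Nakayama's lemma, $\alpha(G)$ spans $M_n(O)$ over $O$. For $a\in J$ and $g\in G$,
$$a\,\alpha(g)=a+a(\alpha(g)-1)\in J,$$
and likewise $\alpha(g)a\in J$. Thus $\operatorname{tr}(a\,\alpha(g))\in O$ for every $g$. It follows that $\operatorname{tr}(aE_{ij})\in O$ for all $i,j$, that is, $J\subset M_n(O)$.

The image $\bar J\subset M_n(\ell)$ is a radical algebra, and $T(\bar J)=T/\mathfrak n$ is a field. By Lemma 2.4, the $\ell$-span of $\bar J$ is a proper subspace. This span is stable under left and right multiplication by $\beta(G)$, so it is a two-sided ideal of $M_n(\ell)$. Hence $\bar J=0$. Therefore $\beta$ is trivial, and being irreducible it has degree one. ∎

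*Proof of Theorem 2.1.* Let $\alpha$ be local of degree $n$, and take $\beta$ from Proposition 2.5. If $n=1$, then $\beta$ is trivial. If $n\ge2$, then $\beta$ is reducible. Its composition factors are local by (a), and so dismantlable by induction. The other implication was proved above. ∎

*Proof of Theorem C.* Take $R=\mathbb Z$. By Theorem 2.1 we must characterise locality, which may be tested over $\overline{\mathbb Q}$. Put $a_i=\alpha(g_i)-1$.

Suppose that $\alpha$ is local. We may assume that it is nontrivial. Since it is also irreducible, the valuation ring in Proposition 2.5 is not all of $\overline{\mathbb Q}$. It therefore comes from an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ and has residue field $\overline{\mathbb F}_p$.

The field $\overline{\mathbb F}_p$ has no proper valuation rings. Applying Proposition 2.5 to the composition factors of the reduction $\beta$ shows that they are all trivial. So $\beta$ is unitriangular in some basis. Every nonempty word in the $a_i$ thus has characteristic polynomial reducing to $t^n$, and its eigenvalues have absolute value less than $1$.

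Conversely, assume the eigenvalue condition. Work in a finite extension of $\mathbb Q_p$, and norm matrices by their largest entry. There are $\kappa\ge1$ and $0<\theta<1$ such that $\|w^e\|\le \kappa\,\theta^{e|w|}$ for all $e\ge0$ and all nonempty words $w$ of length at most $2n$. By the height theorem and the ultrametric inequality, every word of length $N$ in the $a_i$ has norm at most $\kappa^h\theta^N$.

Since $\alpha(g_i^{-1})=\sum_{e\ge0}(-a_i)^e$, each element of $\alpha(I)$ is a convergent sum of nonempty words with integer coefficients. A product of $N$ elements of $\alpha(I)$ therefore has norm at most $\kappa^h\theta^N$. If $\varepsilon(A)=1$, it follows that $(1-\alpha(A))^N\to0$, so $\alpha(A)$ is invertible. ∎

**Corollary 2.6.** *Let $k$ be algebraically closed of characteristic $0$ or $p$. Make the row space $V=k^n$ a right $\mathbb ZG$-module via $\alpha$. The following are equivalent.*

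1. *For every map $f$ of projective left $\mathbb ZG$-modules with $\mathbb F_p\otimes_{\mathbb ZG}f$ injective, $V\otimes_{\mathbb ZG}f$ is injective.*
2. *$\alpha$ is $\mathbb Z_{(p)}$-dismantlable.*

*Proof.* Applied to square matrices, (1) gives $\mathbb Z_{(p)}$-locality after clearing denominators. Theorem 2.1 then gives (2).

Conversely, assume (2), so that $\alpha$ is $\mathbb Z_{(p)}$-local. Add an identity map to $f$ and a direct summand to its target, so that both modules become free. Any element of the kernel of $V\otimes f$ involves finitely many basis elements, so we may assume that both modules have finite rank. Injectivity modulo $p$ gives a maximal square submatrix $A$ with $\varepsilon(A)$ invertible over $\mathbb Z_{(p)}$. Then $\alpha(A)$ is invertible, and $V\otimes f$ is injective. ∎

From now on $R=\mathbb Z$.

## 3. Invariance at local representations

We normalise $\rho$ so that the Atiyah–Patodi–Singer theorem [APS] reads
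$$\rho(\partial W,\alpha)=\operatorname{sign}_\alpha W-n\operatorname{sign}W \tag{3.1}$$
for compact oriented smooth $4$-manifolds $W$ over $BG$.

The formula also holds for connected topological $W$. Indeed, $W$ becomes smoothable after connected sum with copies of $S^2\times S^2$ and possibly the $E_8$-manifold [FQ, §8.6]. These sums change neither side.

The following argument is that of [L2] and [NP].

**Proposition 3.1.** *If $\alpha\colon G\to U(n)$ is local and $L,L'$ are concordant over $G$, then $\rho_L(\alpha)=\rho_{L'}(\alpha)$ and $\eta_L(\alpha)=\eta_{L'}(\alpha)$.*

*Proof.* The pair $(W_C,X_L)$ has the homotopy type of a finite CW pair, and it is $\mathbb Z$-acyclic by Alexander duality. Lift a contraction of its integral chain complex to maps $s$ on its finite free $\mathbb ZG$-chain complex.

The chain map $\partial s+s\partial$ is null-homotopic and has augmentation $1$. By locality it becomes an isomorphism after applying $\alpha$. Hence $H_*(W_C,X_L;\alpha)=0$. The same holds for $X_{L'}$, so the nullities agree.

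Put $Y=W_C\cup(P\times[0,1])$, so that $\partial Y=M_{L'}\sqcup-M_L$. By excision, $H_*(Y,M_L)$ vanishes with both ordinary and twisted coefficients. Both intersection forms of $Y$ are therefore zero, and (3.1) finishes the proof. ∎

## 4. Realising special subvarieties by concordances

Let $*$ denote the involution $g\mapsto g^{-1}$ of $\mathbb ZG$, combined with transposition on matrices.

**Proposition 4.1.** *Let $L$ be a link over $G$. Let $A\in M_r(\mathbb ZG)$ satisfy $\varepsilon(A)=1$. Let $B$ be a diagonal $r\times r$ matrix whose diagonal entries have the form $e+u+u^*$, with $e\in\mathbb Z$ and $u\in\mathbb ZG$. Put*
$$H=\begin{pmatrix}0&A^*\\A&B\end{pmatrix}.$$
*There is a smooth concordance $C$ over $G$ from $L$ to a link $L'$ such that, for every unitary representation $\alpha$,*
$$\rho_{L'}(\alpha)-\rho_L(\alpha)=\operatorname{sign}_\alpha W_C=\operatorname{sign}\alpha(H),\qquad \eta_{L'}(\alpha)-\eta_L(\alpha)=\dim\ker\alpha(H).$$

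Prescribing equivariant linking numbers of surgery curves is a technique of Levine [L1, L2]. The use of metabolic matrices that become singular follows [CL] and [NP, §2].

*Proof.* Write $X=X_L$ and $\pi=\pi_1X$. Since $\pi\to G$ is onto, we may lift $A$ and $B$ to matrices of the same form over $\mathbb Z\pi$.

**Step 1: a framed link in $X$.** Consider an oriented framed link in $X$ with null-homotopic components, and choose lifts of its components to the universal cover. Its equivariant linking matrix has entries
$$\lambda(K,K')=\sum_{g\in\pi}\operatorname{lk}(\widetilde K,g\widetilde K')\,g.$$
When $K=K'$, the coefficient of $1$ is defined using the framing. Changing the framing changes this coefficient by any desired integer.

In a small ball in $X$, take a split union of positive Hopf links $c_i\cup d_i$, for $1\le i\le r$. Give the $c_i$ framing zero, and choose all lifts in one lift of the ball. Then $\lambda(c_i,c_j)=0$ and $\lambda(d_i,c_j)=\delta_{ij}$, while $\lambda(d_i,d_j)=0$ for $i\ne j$. We will move only the $d_i$.

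Let $K=d_i$, and let $K'$ be either some $c_j$ or $K$ itself. A *clasp* is the band sum of $K$ with a small meridian of $K'$, along a band in $X$. It changes $K$ by a homotopy in $X$ with a single crossing, and this homotopy carries the chosen lift along. Say that the band has *label* $g$ if it lifts to a band from $\widetilde K$ to a meridian of $g\widetilde K'$.

If $K\ne K'$, the clasp adds $\pm g$ to $\lambda(K,K')$ and $\pm g^{-1}$ to $\lambda(K',K)$. If $K=K'$, it adds $\pm(g+g^{-1})$ to $\lambda(K,K)$. Apart from the framing coefficient of $K$, nothing else changes.

We insert clasps in pairs. Push a finger of $K$ along an arc labelled $1$ until it runs parallel to a strand of $K'$. Let it wind once around that strand and then once back. This is an isotopy, and it amounts to two clasps of opposite signs, both labelled $1$.

Now pass one of the two bands through $L$ repeatedly, keeping it embedded and away from the other curves and the other band. Each passage can multiply its label by any prescribed conjugate of a meridian of $L$ or of its inverse. Meridians normally generate $\pi$, so the label can be made any $g\in\pi$.

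If $K\neq K'$, the total effect is to add $\pm(g-1)$ to $\lambda(K,K')$. If $K=K'$, it is to add $\pm(g+g^{-1})$ modulo $\mathbb Z$. Either sign is available. If we forget $L$, the whole operation is an isotopy in $S^3$ fixing the $c_j$.

Each $A_{ij}-\delta_{ij}$ is a sum of terms $\pm(g-1)$. Perform the corresponding moves, and those required for the diagonal of $B$. Then choose the framings of the $d_i$ to correct the constant terms. We obtain a framed link $c\cup d\subset X$ with three properties.

1. Its components are null-homotopic in $X$, and its equivariant linking matrix is $H$.
2. The sublink $c$ is a $0$-framed unlink in a ball disjoint from $L$.
3. In $S^3\setminus c$, the link $d$ is isotopic to the standard meridians of $c$.

**Step 2: the concordance.** At the top of $S^3\times[0,1]$, regard the $c_i$ as dotted circles. That is, remove neighbourhoods of their standard pushed-in discs, which by (2) miss $L\times[0,1]$. Then attach $2$-handles along the $d_i$.

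By (3), the $1$-handles and $2$-handles cancel in pairs, whatever the framings of the $d_i$. The resulting manifold is diffeomorphic to $S^3\times[0,1]$ relative to the bottom. Thus $L\times[0,1]$ becomes a smooth concordance $C$ from $L$ to a link $L'$. The exterior $X'=X_{L'}$ is obtained from $X$ by surgery on $c\cup d$.

The projection $X\times[0,1]\to X$ restricts to the complement of the discs. It extends over the $2$-handles because the $d_i$ are null-homotopic in $X$. Composing with $\phi$ gives a map $W_C\to BG$. On $X\setminus\nu(c\cup d)\subset X'$ this map equals $\phi$, so $\pi_1X'\to G$ is onto. Hence $C$ is a concordance over $G$.

**Step 3: signatures.** Let $Q$ be $X\times[0,1]$ with $2$-handles attached along all of $c\cup d$. It maps to $BG$ in the same way, and $\partial Q=\partial W_C$. The two maps on this boundary agree outside the surgery solid tori. Since $BG$ is aspherical, they are homotopic relative to the complement of those solid tori.

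By (1), $Q\simeq X\vee\bigvee^{2r}S^2$, so
$$H_2(Q;\alpha)=H_2(X;\alpha)\oplus\mathbb C^{2rn}.$$
The first summand comes from the boundary and lies in the radical of the intersection form. The spheres are the cores of the handles capped by null-homotopies in $X\times[0,1]$. Their equivariant intersection matrix is the linking matrix $H$. Therefore
$$\operatorname{sign}_\alpha Q=\operatorname{sign}\alpha(H),\qquad \operatorname{sign}Q=\operatorname{sign}\begin{pmatrix}0&1\\1&\varepsilon(B)\end{pmatrix}=0.$$

The same computation, with $M_L$ in place of $X$, applies to the cobordism $Q\cup(P\times[0,1])$ from $M_L$ to $M_{L'}$. By (3.1),
$$\rho_{L'}(\alpha)-\rho_L(\alpha)=\operatorname{sign}\alpha(H).$$
Also $\operatorname{sign}W_C=0$. Applying (3.1) to the common boundary of $Q$ and $W_C$ gives $\operatorname{sign}_\alpha W_C=\operatorname{sign}\alpha(H)$.

**Step 4: nullities.** Turned upside down, $Q$ is obtained from $X'\times[0,1]$ by attaching $2r$ two-handles. With coefficients twisted by $\alpha$, there is thus an exact sequence
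$$H_2(Q)\xrightarrow{\,j\,}H_2(Q,X')\to H_1(X')\to H_1(Q)\to0,$$
where $\dim H_2(Q,X')=2rn$ and $H_1(Q)\cong H_1(X)$.

Poincaré–Lefschetz duality pairs $H_2(Q,X')$ perfectly with $H_2(Q,X)$, and $H_2(Q)\to H_2(Q,X)$ is onto. So the rank of $j$ equals the rank of the intersection form of $Q$, which is $\operatorname{rank}\alpha(H)$. Hence
$$\eta_{L'}(\alpha)-\eta_L(\alpha)=2rn-\operatorname{rank}\alpha(H).\qquad∎$$

Suppose that $\alpha(B)$ is definite, of sign $\epsilon=\pm1$, and put $\delta=\dim\ker\alpha(A)$. The matrix $\alpha(H)$ is congruent to
$$\big(-\alpha(A)^*\alpha(B)^{-1}\alpha(A)\big)\oplus\alpha(B).$$
The first summand is semidefinite, of sign $-\epsilon$ and rank $rn-\delta$. Consequently
$$\operatorname{sign}\alpha(H)=\epsilon\delta,\qquad\dim\ker\alpha(H)=\delta. \tag{4.1}$$
Block sums of pairs $(A,B)$ again satisfy the hypotheses of Proposition 4.1, and their contributions add.

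## 5. Proofs of the topological results

*Proof of Theorem A.* If $\alpha$ is dismantlable, it is local by Theorem 2.1. Proposition 3.1 gives (1) and (2).

If $\alpha$ is not dismantlable, Theorem 2.1 gives a matrix $A$ with $\varepsilon(A)=1$ and $\delta=\dim\ker\alpha(A)>0$. Apply Proposition 4.1 to the block sum of $a$ copies of $(A,1)$ and $b$ copies of $(A,-1)$. By (4.1), we obtain a smoothly concordant link $L'$ with
$$\rho_{L'}(\alpha)-\rho_L(\alpha)=\operatorname{sign}_\alpha W_C=(a-b)\delta,\qquad\eta_{L'}(\alpha)-\eta_L(\alpha)=(a+b)\delta. \tag{5.1}$$
So both invariants are unbounded, and (1) and (2) fail. ∎

*Proof of Corollary B.* Invariance away from concordance roots is [CNT, Corollary 1.3]. For the rest we use three facts from [CNT, Proposition 1.1 and §§2.3, 3], valid when all $\omega_i\ne1$.

* The nullity $\eta_L(\omega)$ is the dimension of $H_1(X_L)$ twisted by $\omega$.
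* We have $\sigma_L(\omega)=\operatorname{sign}_\omega W_F$, where $W_F$ is the exterior of any coloured bounding surface $F\subset D^4$ for $L$.
* Twisted signatures add under gluing along $X_L$, because the twisted homology of $\partial X_L$ vanishes.

Suppose that $q(\omega)=0$ and $q(1,\dots,1)=1$. Take $G=\mathbb Z^\mu$ and the $1\times1$ matrix $A=(q)$, so that $\delta=1$ in (5.1). The surface $F\cup C$ is a coloured bounding surface for $L'$, with exterior $W_F\cup_{X_L}W_C$. Hence
$$\sigma_{L'}(\omega)-\sigma_L(\omega)=\operatorname{sign}_\omega W_C=a-b.$$
The nullity formula is part of (5.1).

Finally, let $L'$ be concordant to the $m$-component unlink, which has signature $0$ and nullity $m-1$. By [CF], the invariants of $L'$ are the signature and nullity of a Hermitian matrix that depends continuously on the point of the torus. Points with algebraically independent coordinates are dense and are not concordance roots. At those points the invariants are $(0,m-1)$.

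Approach $\omega$ through such points. In the limit, some number $a$ of negative eigenvalues and some number $b$ of positive eigenvalues become zero. The pair at $\omega$ is therefore $(a-b,\,m-1+a+b)$. ∎

**Remark.** The extended signature on the whole torus equals $\rho_L$ for a plumbed cap, plus a constant determined by linking numbers and colours [CFP, §2.3]. So Theorem A also shows that the invariance set found in [CFP, Theorem 1.2] cannot be enlarged.

*Proof of Theorem D.* By Theorem 2.1 and block sums, there is a single matrix $A$ with $\varepsilon(A)=1$ and $\delta_i=\dim\ker\alpha_i(A)>0$ for every $i$.

Fix signs $\epsilon_1,\dots,\epsilon_s\in\{\pm1\}$. By the density theorem, $\mathbb CG$ surjects onto the product of the matrix algebras of any finite set of pairwise non-isomorphic irreducible representations. By the hypothesis on the $\alpha_i$, there is therefore a $w\in\mathbb CG$ with
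$$\alpha_i(w)=\overline\alpha_i(w)=\epsilon_i\cdot1\quad\text{for all }i.$$
The coefficientwise real part of $w$ also maps to $\epsilon_i\cdot 1$ under each $\alpha_i$. Approximate it by an element of $\mathbb QG$ and clear denominators. This gives $u\in\mathbb ZG$ such that each $\alpha_i(u+u^*)$ is definite of sign $\epsilon_i$.

Take $B=(u+u^*)\cdot1$. Proposition 4.1 and (4.1) realise the vector $(\epsilon_i\delta_i)_i$, and block sums realise all sums of such vectors. These sums form a group containing $\bigoplus_i2\delta_i\mathbb Z$. A polynomial that is constant on a translate of this lattice is constant. ∎

## 6. Examples

**Example 6.1 (finite image).** Let $\alpha$ be irreducible and dismantlable, with finite image. After conjugation its entries are algebraic. The proof of Theorem C shows that every eigenvalue of every $\alpha(g)$ is congruent to $1$ at one fixed place above a prime $p$. A root of unity with this property has $p$-power order, so the image is a $p$-group. Thus Levine's prime-power condition is necessary for concordance invariance among irreducible representations with finite image. Compare [V] for the algebraic side.

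**Example 6.2 (infinite image).** Send the generators of the free group of rank two to
$$\frac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},\qquad\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.$$
Both matrices are congruent to $1$ modulo $2$. This irreducible $SU(2)$-representation therefore gives concordance invariants.

Now replace the second matrix by a rotation with cosine $1/4$. The eigenvalues of the two generators have minimal polynomials $5t^2-6t+5$ and $2t^2-t+2$, whose values at $1$ are $4$ and $3$. None of these eigenvalues is a concordance root. However, the first pair can be congruent to $1$ only above $2$, and the second only above $3$. By Theorems A and C, the signature of this representation is unbounded on every concordance class.

**Example 6.3 (two primes are needed).** Let $G$ be free on $x,y$, and put $\zeta=e^{2\pi i/3}$. For $0<\theta<\pi$, define an irreducible unitary representation by
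$$\alpha_\theta(x)=\begin{pmatrix}-1&0\\0&\zeta\end{pmatrix},\qquad\alpha_\theta(y)=\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix}.$$
*Its signature and nullity are concordance invariants if and only if $e^{i\theta}$ is transcendental.*

The eigenvalues of $\alpha_\theta(x)-1$ are $-2$ and $\zeta-1$, which cannot both lie in the maximal ideal of a valuation ring. If $e^{i\theta}$ is algebraic, Theorem C shows that $\alpha_\theta$ is not dismantlable.

If $z=e^{i\theta}$ is transcendental, all entries lie in the Laurent polynomial ring $\overline{\mathbb Q}[z^{\pm1}]$. Choose a valuation ring of $\mathbb C$ that contains this ring and is centred at $(z-1)$. The reduction is the sum of a character of order $2$ and a character of order $3$. These reduce to the trivial character at $2$ and at $3$, respectively. Hence $\alpha_\theta$ is dismantlable.

No single reduction of $\alpha_\theta$ has only trivial composition factors, so the recursion in the definition cannot be removed. Moreover, $\alpha_\theta(1+x)$ and $\alpha_\theta(1+x+x^2)$ are both singular, and these two elements have augmentations $2$ and $3$. Thus, for transcendental $e^{i\theta}$, the representation $\alpha_\theta$ gives concordance invariants even though it fails the mod $p$ injectivity property of Corollary 2.6 for every prime $p$.
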